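\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\les}{\lesssim}
\newcommand{\ep}{\varepsilon}
\newcommand{\chih}{\hat\chi}
\newcommand{\chib}{\underline\chi}
\newcommand{\chibh}{\underline{\hat\chi}}
\newcommand{\xib}{\underline\xi}
\newcommand{\thb}{\underline\theta}
\newcommand{\bb}{\underline\beta}
\newcommand{\mut}{\tilde\mu}
\newcommand{\nao}{\mathring\nabla}
\newcommand{\ps}{\partial_s}
\newcommand{\Sph}{\mathbb S}
\newcommand{\HH}{\mathcal H}
\newcommand{\TT}{\mathcal T}
\newcommand{\DD}{\mathcal D}
\newcommand{\NN}{\mathcal N}
\newcommand{\BB}{\mathcal B}
\newcommand{\EE}{\mathcal E}
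\newcommand{\Err}{\mathrm{Err}}

\begin{document}
\title[Null hypersurfaces with finite curvature flux]{A short proof of the Klainerman--Rodnianski estimates for null hypersurfaces with finite curvature flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klainerman and Rodnianski showed that the geodesic foliation of a null hypersurface in a vacuum spacetime is controlled by its initial data and by the $L^2$ flux of curvature. We give a short, self-contained proof of their theorem, with the same hypotheses and all of its conclusions. The analysis takes place on a fixed round sphere. It uses no Bianchi identities, no estimates for the Gauss curvature and no commutators with inverse Hodge operators.
\end{abstract}
\maketitle

\section{Introduction}

Let $(\mathcal M,\mathbf g)$ be a smooth four dimensional spacetime with $\mathbf{Ric}=0$. Let $\HH$ be an outgoing null hypersurface issuing from a sphere $S_0$, with geodesic generator $L$ and affine parameter $0\le s\le1$. The energy estimates for the curvature control only its flux through $\HH$,
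\begin{equation}\label{flux}
\mathcal R_0=\|(\alpha,\beta,\rho,\sigma,\bb)\|_{L^2(\HH)} .
\end{equation}
One would like this quantity to control the null second fundamental form $\chi$ as well. The question arose from the bounded $L^2$ curvature conjecture, proved in \cite{KRS}, and was answered by Klainerman and Rodnianski \cite{KR1}.

\medskip\noindent\textbf{Main Theorem} (first version). {\it If $\mathcal R_0$ and a norm $\mathcal I_0$ of the data on $S_0$ are small, then
$$\|\tr\chi-2/r\|_{L^\infty(\HH)}\les\mathcal I_0+\mathcal R_0,$$
where $r$ is the area radius. The shear $\chih$, the torsion $\zeta$ and the conjugate form $\chib$ are controlled as well.}
\medskip

By Raychaudhuri's equation, one has to bound $\int|\chih|^2ds$ on every generator. The flux places $\chih$ in $H^1(\HH)$, which just fails to be enough. The remedy found in \cite{KR1} is to show that
\begin{equation}\label{structure}
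\nabla\chih,\ \nabla\zeta=\nabla_LU+V,
\end{equation}
with $U\in H^1(\HH)$ and $V$ in a Besov space, and to prove a sharp trace theorem for such fields. There, \eqref{structure} is obtained from the Bianchi identities by inverting Hodge operators on the rough spheres $S_s$. The commutators of these inverses with $\nabla_L$ require an infinite sequence of renormalizations, and the supporting Littlewood--Paley theory occupies two further papers \cite{KR2,KR3}. Wang \cite{W} extended the method to cones with a vertex.

The simplest treatment known to us is that of Shao \cite{Sh} and Alexakis--Shao \cite{AS}, which also covers infinite cones. Shao reduces the product estimates to Euclidean ones by means of parallel frames. He proves the Besov estimates for the Hodge operators of $S_s$ by a conformal change that improves the Gauss curvature, still within the theory of \cite{KR2}. In \cite{AS}, decompositions such as \eqref{structure} are encoded in sum norms. We keep the parallel frames and the sum norms, and remove the rest of the machinery by three observations.

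\begin{enumerate}
\item In a parallel frame all tensors live on one round sphere, whose spherical harmonics commute with $\nabla_L$. The Hodge operators become Beltrami operators with coefficient of modulus less than one. Multiplication by that coefficient is a contraction for the sum norm, up to an $L^2$ error. So \eqref{structure} follows by absorption, and no operator with rough coefficients is inverted.
\item The curvature has the structure \eqref{structure} because of the structure equations alone. For $\beta$ this is the transport equation for $\zeta$. For $(\rho,\sigma)$ it is the same Beltrami estimate, applied to the transport and Codazzi equations for $\chib$.
\item The connection form of the frame differs from the dual of $\zeta$ by a form whose transport equation contains no curvature. In a suitable initial gauge this difference is bounded, so the frame costs nothing.
\end{enumerate}

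The norm $\mathcal I_0$ of \cite{KR1} contains neither $\chih$ nor $\zeta$, whereas \cite{AS} assumes that both are small in $H^{1/2}(S_0)$. We make no such assumption. We show that both are small in $L^2(S_0)$, and that this suffices to start a continuity argument after rescaling.

Several ingredients are not new. The bilinear estimates in Lemma \ref{main} are versions of the flat estimates in \cite[\S2]{KR3}, and the deduction of the trace estimate from them follows \cite{KR1}. The commutator bound is of the standard paradifferential kind \cite{BCD}, and absorption is the classical treatment of the Beltrami equation \cite{Ah}. Writing the frame as a bundle isometry is Uhlenbeck's trick \cite{H}. The cancellation in (3) is visible in the Newman--Penrose equations \cite{NP}. Comparisons of Besov norms like the one in our Appendix are due to Wang and Shao, see \cite{Sh}. Apart from textbook facts, the proof quotes only the null structure equations and the spectrum of the spin-weighted harmonics.

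Section 2 contains the equations and Section 3 the precise theorem. Sections 4 and 5 contain the linear estimates. In Section 6 we estimate the data and make the bootstrap assumption, which is improved in Section 7.

\section{Null hypersurfaces}

We assume that $\HH$ is smooth and that the flow of $L$ identifies it with $[0,1]\times S_0$, so that $L=\ps$. On the level spheres $S_s$ we have the metric $\gamma$, area form $dA$, connection $\nabla$, Gauss curvature $K$ and area $4\pi r^2$. Let $\underline L$ be the null normal with $\langle L,\underline L\rangle=-2$. For an orthonormal frame $e_a$ of $S_s$,
$$\chi_{ab}=\langle\mathbf D_aL,e_b\rangle,\qquad\chib_{ab}=\langle\mathbf D_a\underline L,e_b\rangle,\qquad\zeta_a=\tfrac12\langle\mathbf D_aL,\underline L\rangle .$$
Hats denote traceless parts, $\nabla_L$ is the projection of $\mathbf D_L$ to $S_s$, and $\ps\gamma=2\chi$. The null curvature components $\alpha,\beta,\rho,\sigma,\bb$ are those of \cite{CK}.

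\subsection{Structure equations}
For a geodesic foliation the equations of \cite[Ch.~7]{CK} read
\begin{align}
\nabla_L\chi+\chi^2&=-\alpha,\qquad\tr\alpha=0,\label{T1}\\
\nabla_L\zeta+2\chi\cdot\zeta&=-\beta,\label{T2}\\
\nabla_L\chib_{ab}+\chi_{ac}\chib_{cb}&=-2\nabla_a\zeta_b+2\zeta_a\zeta_b+\rho\gamma_{ab}+\sigma\epsilon_{ab},\label{T3}\\
\dv\chi-\nabla\tr\chi&=-\beta-\chi\cdot\zeta+\tr\chi\,\zeta,\label{C1}\\
\dv\chib-\nabla\tr\chib&=\bb+\chib\cdot\zeta-\tr\chib\,\zeta,\label{C2}\\
K&=-\tfrac14\tr\chi\tr\chib+\tfrac12\chih\cdot\chibh-\rho.\label{Gauss}
\end{align}
The mass aspect function is $\mu=\mut+|\zeta|^2$, where
\begin{equation}\label{mass}
\mut=-\dv\zeta+\tfrac12\chih\cdot\chibh-\rho=K-\dv\zeta+\tfrac14\tr\chi\tr\chib .
\end{equation}
The antisymmetric part of \eqref{T3} is $\curl\zeta=\sigma-\frac12\chih\wedge\chibh$.

\subsection{The parallel frame}
Let $\Sph$ be $S_0$ with a round metric $\mathring\gamma$ of radius $R$. Denote its connection by $\nao$, its area form by $d\mathring A$ and its rotation by $\pi/2$ by $J$. Take an orientation preserving bundle isometry $\Phi(0):(T\Sph,\mathring\gamma)\to(TS_0,\gamma)$, and extend it by requiring $\nabla_L(\Phi X)=0$ whenever $X$ is independent of $s$. Each $\Phi(s)$ is an isometry onto $(TS_s,\gamma)$. Therefore
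$$\Phi^{-1}\nabla\Phi=\nao-\omega J,\qquad d\omega=K\,dA-R^{-2}d\mathring A,$$
for a 1-form $\omega$. We put $v=dA/d\mathring A=(\det\Phi)^{-1}$.

For a vector $V$ let $\star V=\iota_VdA$, so that $d{\star V}=\dv V\,dA$. Define the 1-form
$$\eta=\omega-\star\zeta .$$

\begin{lemma}
We have
\begin{gather}
\ps\eta=2\star(\chi\cdot\zeta),\qquad d\eta=(\mut-\tfrac14\tr\chi\tr\chib)\,dA-R^{-2}d\mathring A,\label{eta}\\
\ps\mut+\tfrac32\tr\chi\,\mut=\zeta\cdot\nabla\tr\chi+2\dv(\chih\cdot\zeta)+\tfrac12\tr\chi|\zeta|^2-\tfrac14\tr\chib|\chih|^2.\label{mueq}
\end{gather}
\end{lemma}

\begin{proof}
Let $e_1,e_2$ be a parallel frame and let $X$ be independent of $s$. The first variation of the Levi-Civita connection gives
$$\ps\gamma(\nabla_Xe_1,e_2)=\nabla_1\chi(X,e_2)-\nabla_2\chi(X,e_1),$$
that is, $\ps\omega=\star(\dv\chi-\nabla\tr\chi)$. Also $\ps{\star\zeta}=\star(\nabla_L\zeta-\chi\cdot\zeta+\tr\chi\,\zeta)$. Subtracting and using \eqref{T2} and \eqref{C1} gives the first identity. The second is \eqref{mass}. Together they give
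$$\ps\big[(\mut-\tfrac14\tr\chi\tr\chib)dA\big]=\big[\tr\chi\dv\zeta+\zeta\cdot\nabla\tr\chi+2\dv(\chih\cdot\zeta)\big]dA .$$
The traces of \eqref{T1} and \eqref{T3}, with \eqref{mass}, give
$$\ps(\tr\chi\tr\chib\,dA)=\big[\tr\chi\,(2|\zeta|^2-4\dv\zeta-2\mut)-\tr\chib|\chih|^2\big]dA .$$
Combining the two yields \eqref{mueq}.\footnote{The corresponding equation in the arXiv version of \cite{KR1} has a term linear in $\rho$. No such term is present, as one can check on a Schwarzschild cone, where $\mut=2m/r^3$.}
\end{proof}

From now on we identify each $S$-tangent tensor with its pull-back by $\Phi$. The forms $\omega,\eta,\star\zeta$ are not pulled back; they remain 1-forms on $\Sph$. The identification preserves pointwise norms and contractions, and
\begin{equation}\label{frame}
\nabla_LF=\ps F,\qquad\nabla_XF=\nao_{\Phi X}F-\omega(\Phi X)\,J\cdot F,\qquad\ps\Phi=-\Phi\chi .
\end{equation}

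\section{Precise version of the Main Theorem}

We write $\|F\|_{p,q}$ for the norm obtained by taking first the $L^q$ norm in $s$ along each generator, and then the $L^p$ norm over the sphere. We abbreviate $\|F\|=\|F\|_{2,2}$. A field on $S_0$ is regarded as independent of $s$. Let
$$\NN_1(F)=\|F\|_{L^2(\HH)}+\|\nabla F\|_{L^2(\HH)}+\|\nabla_LF\|_{L^2(\HH)} .$$

The Besov norms of \cite{KR1} are built from operators $P_k=p(-4^{-k}\Delta)$. Here $\Delta$ is the Bochner Laplacian of $S_s$, and $p$ is the Laplace transform of a rapidly decreasing function with vanishing moments. We use only that
\begin{equation}\label{p}
|p(\lambda)|\les\min(\lambda,\lambda^{-1}),\qquad\sum_{k\in\mathbb Z}p(4^{-k}\lambda)^2=1\qquad(\lambda>0).
\end{equation}
The norms are\footnote{In \cite{KR1} the last terms are written with $P_{<0}F$. The norms there dominate $L^2$, so the definitions are equivalent.}
\begin{align*}
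\|F\|_{B^0_{2,1}(S_0)}&=\sum_{k\ge0}\|P_kF\|_{L^2(S_0)}+\|F\|_{L^2(S_0)},\\
\|F\|_{\BB^0}&=\sum_{k\ge0}\sup_s\|P_kF\|_{L^2(S_s)}+\sup_s\|F\|_{L^2(S_s)} .
\end{align*}

As in \cite{KR1}, we assume that $S_0\simeq\mathbf S^2$ is \emph{weakly spherical}. This means that, in each chart of a fixed finite atlas, $\gamma(0)$ is bounded and uniformly elliptic, and the first coordinate derivatives of $\gamma(0)-R_*^2\gamma_{\mathbf S^2}$ have $L^2$ norm at most $I_0$. Here $R_*\in[\frac12,2]$ is a constant. Implicit constants may depend on the atlas, on the ellipticity bounds and on $p$. Set\footnote{We correct a misprint of \cite{KR1} in the sign of $2/r$ next to $\tr\chib$.}
$$\mathcal I_0=I_0+\|\tr\chi-\tfrac2r\|_{L^\infty(S_0)}+\|(\nabla\tr\chi,\ \mu,\ \tr\chib+\tfrac2r,\ \chibh)\|_{B^0_{2,1}(S_0)} .$$

\begin{theorem}[Main Theorem]\label{thm}
Suppose that $r_0=r(0)\ge1$ and that $\ep=\mathcal I_0+\mathcal R_0$ is sufficiently small. Then
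\begin{align*}
\|\tr\chi-\tfrac2r\|_{L^\infty(\HH)}+\|(\chih,\zeta)\|_{\infty,2}+\NN_1(\tr\chi-\tfrac2r,\chih,\zeta)&\les\ep,\\
\|(\nabla\tr\chi,\mu)\|_{\BB^0}+\|(\nabla\tr\chi,\mu)\|_{2,\infty}&\les\ep,\\
\|(\tr\chib+\tfrac2r,\chibh)\|_{\BB^0}+\|(\tr\chib+\tfrac2r,\chibh)\|_{2,\infty}&\les\ep,\\
\|\nabla_L(\tr\chib+\tfrac2r,\chibh)\|_{L^2(\HH)}&\les\ep .
\end{align*}
\end{theorem}

We may take $\ep>0$, since the proof works with any small upper bound for $\mathcal I_0+\mathcal R_0$.

A symmetric 2-tensor with locally constant components in every chart must vanish, because $\mathbf S^2$ carries neither a flat metric nor a line field. By Rellich's theorem, it follows that $\gamma(0)-R_*^2\gamma_{\mathbf S^2}$ is $O(I_0)$ in $H^1$. In particular $|r_0-R_*|\les I_0$. We take $\mathring\gamma=r_0^2\gamma_{\mathbf S^2}$, so that
\begin{equation}\label{WS}
\gamma(0)\approx\mathring\gamma,\qquad\|\gamma(0)-\mathring\gamma\|_{H^1(\Sph)}\les\ep,\qquad1\le r_0\les1 .
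\end{equation}

\section{Estimates in Besov norms}

In this section and the next, $\Sph$ is a round sphere of any radius $R\ge1$, and all constants are independent of $R$. Fields are smooth tensors of bounded rank on $\Sph$, depending on $s\in[0,1]$. We write $\partial u=(\nao u,R^{-1}u)$.

\subsection{Spherical harmonics}
Let $\TT=(T\Sph,J)$, a complex line bundle. Every tensor splits into sections of the powers $\TT^n$. For such a section, write $\nao_zw=(\eth_-w)z+(\eth_+w)\bar z$. The following facts are classical \cite{G}. Under rotations, $L^2(\TT^n)=\bigoplus_{l\ge|n|}V_l$, with $V_l$ irreducible of dimension $2l+1$. The operators $\eth_\pm$ take values in $\TT^{n\pm1}$, commute with rotations, and satisfy
\begin{equation}\label{eth}
\|\eth_\pm w\|_{L^2}^2=\frac{(l\mp n)(l\pm n+1)}{4R^2}\,\|w\|_{L^2}^2,\qquad w\in V_l .
\end{equation}

Let $\Lambda=(l+\frac12)/R$ on $V_l$. Fix a smooth even cutoff $\phi$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put
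$$\phi_k=\phi(2^{-k}\Lambda),\qquad E_0=\phi_0,\qquad E_k=\phi_k-\phi_{k-1}\ \ (k\ge1),\qquad u_k=E_ku .$$
These operators commute with $\ps$ and $\partial$. By orthogonality and \eqref{eth},
$$\|u\|^2\approx\sum\|u_k\|^2,\qquad\|u\|^2+\|\nao u\|^2\approx\sum4^k\|u_k\|^2 .$$
The product of harmonics of degrees $l,l'$ has degrees between $|l-l'|$ and $l+l'$. Hence $E_k(u_iw_j)=0$ unless $k\le\max(i,j)+2$. If $i\le j-4$, it vanishes unless $|k-j|\le2$.

\begin{lemma}\label{LP}
The $\phi_k$ are uniformly bounded in every norm $\|\cdot\|_{p,q}$. Moreover, if $1/q=1/q_1+1/q_2$, then
\begin{gather}
\|u_k\|_{\infty,q}\les2^k\|u_k\|_{2,q},\qquad\|u_k\|_{2,q}\les2^k\|u\|_{1,q},\label{Bern}\\
2^k\|u_k\|_{2,q}\les\|\partial u_k\|_{2,q}\qquad(k\ge1),\label{band}\\
\|[E_k,u]w\|_{2,q}\les2^{-k}\|\partial u\|_{\infty,q_1}\|w\|_{2,q_2}.\label{comm0}
\end{gather}
\end{lemma}

\begin{proof}
The orthogonal projection onto the degrees $l\le2^{k+1}R$ has rank $O(4^kR^2)$ and commutes with rotations. So its kernel has $L^2$ norm $O(2^k)$ in either variable, uniformly in the other. This gives \eqref{Bern}.

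Let $t\in[0,\pi]$ be the angle of $g\in SO(3)$. The character of $V_l$ is $\sin((l+\frac12)t)/\sin\frac t2$, and Haar measure is $\frac2\pi\sin^2\frac t2\,dt$. Thus, for $k\ge-1$ and $N=2^kR$, we have $\phi_ku=\int\mathcal K(g)\,g^*u\,dg$ with
$$\mathcal K\sin\tfrac t2=\sum_{l\in\mathbb Z}(l+\tfrac12)\,\phi\Big(\frac{l+\frac12}N\Big)\sin\big((l+\tfrac12)t\big)=O\big(N^2(1+Nt)^{-10}\big),$$
by Poisson summation. Hence $\int\mathcal K\,dg=1$ and $\int|\mathcal K|(1+Nt)\,dg\les1$, and $\phi_k$ is bounded. Now use $\|g^*u-u\|_{p,q}\les Rt\|\partial u\|_{p,q}$. The identity $u_k=u_k-\phi_{k-2}u_k$ gives \eqref{band}, and $[\phi_k,u]w=\int\mathcal K\,(g^*u-u)\,g^*w\,dg$ gives \eqref{comm0}.
\end{proof}

\begin{lemma}
If $1/q=1/q_1+1/q_2$, then
\begin{align}
\sum_k\|E_k(u_iw_j)\|_{2,q}&\les2^{\min(i,j)}\|u_i\|_{2,q_1}\|w_j\|_{2,q_2},\label{prod}\\
\sum_k\|[E_k,u]w\|_{2,q}&\les\Big(\sum_i\|\partial u_i\|_{2,q_1}^2\Big)^{1/2}\Big(\sum_j\|w_j\|_{2,q_2}^2\Big)^{1/2}.\label{comm}
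\end{align}
\end{lemma}

\begin{proof}
If $|i-j|\ge4$, the sum in \eqref{prod} has at most five terms, and we apply the first inequality of \eqref{Bern} to the factor of lower frequency. If $|i-j|\le3$, we apply the second to the product and sum over $k\le\max(i,j)+2$.

For \eqref{comm} it suffices, by Schur's test, to prove
$$\sum_k\|[E_k,u_i]w_j\|_{2,q}\les2^{-|i-j|}\|\partial u_i\|_{2,q_1}\|w_j\|_{2,q_2}.$$
If $i\le j-4$ or $i=0$, only $k=j+O(1)$ contribute, and this follows from \eqref{comm0} and \eqref{Bern}. Otherwise we estimate the two terms of the commutator separately, by \eqref{prod} and \eqref{Bern}. Each contributes at most $C2^j\|u_i\|_{2,q_1}\|w_j\|_{2,q_2}$, and \eqref{band} finishes the proof.
\end{proof}

\subsection{Main lemma}
The structure \eqref{structure} is measured by
$$[G]=\inf\Big\{\Big(\sum_k4^k\|U^k\|^2\Big)^{1/2}+\sum_k\|V^k\|\ :\ G_k=\ps U^k+V^k\text{ for all }k\ge0\Big\}.$$
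We do not require $U^k$ and $V^k$ to be localized in frequency. Define
\begin{align*}
\|u\|_{H^1}&=\|u\|+\|\ps u\|+\|\nao u\|,&\|G\|_Y&=\|G\|+[G],\\
\|u\|_X&=\|u\|_{H^1}+\|\nao u\|_Y,&\|W\|_Z&=\sum_k\|W_k\|_{2,\infty},
\end{align*}
and, for coefficients,
$$\|a\|_M=\|a\|_{L^\infty}+\|\ps a\|_{\infty,2}+\|\nao a\|+\|\ps\nao a\| .$$
Since $\|\nao a\|_{2,\infty}\les\|a\|_M$, the chain rule shows that bounds in $M$ are preserved by products and by smooth functions.

\begin{lemma}[Main Lemma]\label{main}
The following estimates hold.
\begin{enumerate}
\item[(i)] $\|u\|_Y\les\|u\|_Z\les\|u\|_{H^1}$, \ $\|\ps u\|_Y\les\|u\|_{H^1}$, \ $\|uw\|_Z\les\|u\|_{H^1}\|w\|_{H^1}$.
\item[(ii)] $\|\int_0^sG\|_Z\les\|G\|_Y$, \ $\|\int_0^suG\|_Z\les\|u\|_X\|G\|_Y$, \ $\|u\|_{\infty,2}\les\|u\|_X$.
\item[(iii)] $\|uW\|_Y\les\|u\|_X\|W\|_Z$.
\item[(iv)] Multiplication by $a$ has norm $O(\|a\|_M)$ on $Y$ and on $Z$. If $a$ and $G$ are sections of powers of $\TT$ and $\|a\|_M\les1$, then for every $\delta>0$
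\begin{equation}\label{contract}
[aG]\le(\|a\|_{L^\infty}+\delta)[G]+C_\delta\|G\| .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Take a nearly optimal decomposition of $G$, and put
$$c_k=2^k\|U^k\|+\|G_k\|+\|V^k\|,\qquad d_i=2^i\|u_i\|+\|\ps u_i\| .$$
Then $\|c\|_{\ell^2}\les\|G\|_Y$ and $\|d\|_{\ell^2}\les\|u\|_{H^1}$. The inequality $\sup|f|^2\le\int|f|^2+2\int|f||f'|$ on $[0,1]$ gives
\begin{equation}\label{half}
\|u_i\|_{2,\infty}\les2^{-i/2}d_i,\qquad\|U^k\|_{2,\infty}\les2^{-k/2}c_k .
\end{equation}

(i) The bound $\|u\|_Y\les\|u\|_Z$ follows by taking $U^k=0$, and the bound for $\ps u$ by taking $V^k=0$. The other two follow from \eqref{half} and \eqref{prod}.

(ii) The first estimate follows from \eqref{half}. For the second, write $u_{\le k}=\phi_ku$ and $u_{>k}=u-u_{\le k}$, and integrate by parts:
$$E_k\int_0^suG=\int_0^s\Big([E_k,u]G+u_{\le k}V^k+u_{>k}G_k-\ps u_{\le k}\,U^k\Big)+u_{\le k}U^k\Big|_0^s .$$
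We take the norm $\|\cdot\|_{2,\infty}$ and sum in $k$. The first term is handled by \eqref{comm} with $q_1=q_2=2$. The second contributes at most $C\|u\|_{\infty,2}\sum\|V^k\|$. By \eqref{Bern} and \eqref{half}, the last three are bounded respectively by
$$\sum_{i>k}2^{k-i}d_ic_k,\qquad\sum_{i\le k}2^{i-k}d_ic_k,\qquad\sum_{i\le k}2^{(i-k)/2}d_ic_k .$$
Therefore
\begin{equation}\label{bil}
\Big\|\int_0^suG\Big\|_Z\les(\|u\|_{H^1}+\|u\|_{\infty,2})\|G\|_Y .
\end{equation}
Let $f=\int_0^s|u|^2$. By \eqref{Bern}, \eqref{band}, and \eqref{bil} with $G=u$ and $G=\nao u$,
$$\|u\|_{\infty,2}^2=\|f\|_{L^\infty}\les\|f\|_Z+\|\nao f\|_Z\les(\|u\|_{H^1}+\|u\|_{\infty,2})\|u\|_X .$$
Hence $\|u\|_{\infty,2}\les\|u\|_X$, and \eqref{bil} completes the proof of (ii).

(iii) Write $E_k(uW)=uW_k+[E_k,u]W$. Use $\|uW_k\|\le\|u\|_{\infty,2}\|W_k\|_{2,\infty}$, and \eqref{comm} with $q_1=2$, $q_2=\infty$.

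(iv) We have $\sum\|\partial a_i\|_{2,\infty}^2\les\|\partial a\|^2+\|\ps\partial a\|^2\les\|a\|_M^2$. So the bound on $Z$ follows from \eqref{comm} with $q_1=q_2=\infty$. For $k\ge k_0$, decompose
$$E_k(aG)=\ps(aU^k)+\big(aV^k-\ps a\,U^k+[E_k,a]G\big).$$
The commutators sum to $O(\|a\|_M\|G\|)$, by \eqref{comm} with $q_1=\infty$, $q_2=2$. By \eqref{half},
$$\sum_{k\ge k_0}\|\ps a\,U^k\|\le\|\ps a\|_{\infty,2}\sum_{k\ge k_0}\|U^k\|_{2,\infty}\les2^{-k_0/2}\|a\|_M\|G\|_Y .$$
For $k<k_0$, put all of $E_k(aG)$ in the $V$ part, at a cost $O(k_0\|a\|_{L^\infty}\|G\|)$. Taking $k_0$ large gives \eqref{contract}, and with it the bound on $Y$.
\end{proof}

\section{Hodge systems}

Let $\Phi$ be an orientation preserving automorphism of $T\Sph$, with $\Phi^{\pm1}$ bounded. Write $\Phi z=az+b\bar z$. Its singular values are $|a|\pm|b|$, so
$$|a|\approx1,\qquad|b/a|\le\kappa<1,$$
where $\kappa$ depends only on the bounds for $\Phi^{\pm1}$. A 1-form with values in $\TT^n$ can be written $Gz=G'z+G''\bar z$. Then
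\begin{equation}\label{Belt}
(G\Phi)'=aG'+\bar bG'',\qquad(G\Phi)''=bG'+\bar aG'' .
\end{equation}
The covariant exterior derivative $\mathring dG$ is a constant multiple of $(\eth_-G''-\eth_+G')\,d\mathring A$.

For a section $w$ of $\TT^n$ define
$$\DD w=(\nao w\circ\Phi)'=a\,\eth_-w+\bar b\,\eth_+w .$$
We regard $\zeta$ as the section $\zeta_1+i\zeta_2$ of $\TT$, and $\chih$ as the section $\chih_{11}+i\chih_{12}$ of $\TT^2$. By \eqref{frame}, schematically in the last terms,
\begin{equation}\label{Ddiv}
2\DD\zeta=\dv\zeta+i\curl\zeta+\Phi\cdot\omega\cdot\zeta,\qquad2\DD\chih=\dv\chih+\Phi\cdot\omega\cdot\chih .
\end{equation}

\begin{proposition}\label{Hodge}
Let $n\in\{1,2\}$.
\begin{enumerate}
\item[(i)] On each sphere, $\|\partial w\|_{L^2}\les\|\DD w\|_{L^2}$.
\item[(ii)] Suppose also that $\|\Phi\|_M\les1$. If $\mathring dG=\ps f+g$, then
$$\|G\|_Y\les\min\big(\|(G\Phi)'\|_Y,\|(G\Phi)''\|_Y\big)+\|G\|+\|f\|+\|g\| .$$
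In particular $\|\nao w\|_Y\les\|\DD w\|_Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By \eqref{eth}, $\|\eth_-w\|_{L^2}^2=\|\eth_+w\|_{L^2}^2+\frac n{2R^2}\|w\|_{L^2}^2$. Hence
$$\|\eth_-w\|_{L^2}\le C\|\DD w\|_{L^2}+\kappa\|\eth_-w\|_{L^2}.$$
The last term can be absorbed, and $\eth_-w$ controls $\partial w$.

(ii) Let $B=\|G\|+\|f\|+\|g\|$. On $V_l$ with $l\ge4$, the operators $\eth_+$ acting on $G'$ and $\eth_-$ acting on $G''$ are isomorphisms. By \eqref{eth} they are multiples of isometries, with factors comparable to $l/R$ and in the ratio $1+O(1/l)$. So for $k\ge k_0$, with $k_0$ large,
$$G'_k=\mathcal S_kG''_k+\mathcal S_k^1(\ps f_k+g_k).$$
The operators $\mathcal S_k,\mathcal S^1_k$ are independent of $s$, and we extend them by zero to the degrees outside the support of $E_k$. Their norms on $L^2$ are at most $1+C2^{-k_0}$ and $C2^{-k}$ respectively. A decomposition $G''_k=\ps U^k+V^k$ therefore gives the decomposition
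$$G'_k=\ps(\mathcal S_kU^k+\mathcal S^1_kf_k)+(\mathcal S_kV^k+\mathcal S^1_kg_k).$$
The frequencies $k<k_0$ cost $O(k_0\|G\|)$. The same argument applies with $G'$ and $G''$ exchanged. Thus for each $\delta>0$,
$$[G']\le(1+\delta)[G'']+C_\delta B,\qquad[G'']\le(1+\delta)[G']+C_\delta B .$$
On the other hand, \eqref{Belt} and \eqref{contract} give
\begin{align*}
[G']&\le(\kappa+\delta)[G'']+C\|(G\Phi)'\|_Y+C_\delta B,\\
[G'']&\le(\kappa+\delta)[G']+C\|(G\Phi)''\|_Y+C_\delta B .
\end{align*}
Choose $\delta$ with $(1+\delta)(\kappa+\delta)<1$ and absorb. All terms are finite because $G$ is smooth.

For $G=\nao w$ we have $|\mathring dG|\les R^{-2}|w|$, so the last assertion follows using (i).
\end{proof}

\section{Bootstrap assumption. Preliminary estimates}

We return to $\HH$, with $R=r_0$ for the moment. The deviations from the flat cone are
$$\xi=\tfrac12\tr\chi-h,\qquad A=(\xi,\chih,\zeta),\qquad\xib=\chib+h\gamma,\qquad\text{where }h=\frac1{R+s}.$$

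\subsection{The initial sphere}

\begin{lemma}\label{data}
We have $\|A(0)\|\les\ep^{1/2}$. One can choose $\Phi(0)$ so that $\eta(0)$ is divergence free on $\Sph$ and $\|\eta(0)\|+\|\nao\Phi(0)\|\les\ep^{1/2}$.
\end{lemma}

\begin{proof}
\emph{Step 1: the torsion.} Integrate \eqref{mass} over $S_0$. By Gauss--Bonnet,
$$\int_{S_0}|\zeta|^2=\int_{S_0}\big(\mu-\tfrac14\tr\chi\tr\chib-r_0^{-2}\big)\les\ep .$$

\emph{Step 2: the frame.} Let $\Phi_*$ be the inverse square root of $\gamma(0)$ relative to $\mathring\gamma$, and let $\omega_*$ be its connection form. By \eqref{WS}, $\|\nao\Phi_*\|+\|\omega_*\|\les\ep$. Let $d\vartheta$ be the exact part of $\omega_*-\star\zeta$ in the Hodge decomposition of $\Sph$, and set $\Phi(0)=\Phi_*e^{\vartheta J}$. Then $\omega(0)=\omega_*-d\vartheta$, so $\eta(0)$ is the coexact part. Both parts are $O(\ep^{1/2})$ in $L^2$.

\emph{Step 3: focusing.} On each generator, the function $y=(v/v(0))^{1/2}$ satisfies
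$$y'=\tfrac12\tr\chi\,y,\qquad y''=-\tfrac12|\chih|^2y,\qquad y(0)=1,\qquad|y'(0)|\le2 .$$
It is positive and concave on $[0,1]$, so $1-s\le y\le3$. Also
$$\int_0^1(1-s)|\chih|^2y\,ds=2\big(1+y'(0)-y(1)\big)\le6 .$$
Hence on $[0,\frac12]$ we have $\|\chih\|_{\infty,2}+\|\tr\chi\|_{L^\infty}\les1$. Apply Gronwall's inequality along the generators in \eqref{frame}, \eqref{T2} and \eqref{eta}. On this interval we find that $\Phi^{\pm1}$ is bounded and $\|\zeta\|_{2,\infty}+\|\omega\|_{2,\infty}\les\ep^{1/2}$.

\emph{Step 4: the shear.} Take all norms over $[0,\tau]$, with $\tau\le\frac12$. Proposition \ref{Hodge}(i), \eqref{Ddiv} and \eqref{C1} give
$$\|\partial\chih\|\les\|\nao\tr\chi\|+\|\beta\|+\|\chi\|_{\infty,2}\|(\zeta,\omega)\|_{2,\infty}\les\tau^{1/2}\|\nao\tr\chi\|_{2,\infty}+\ep^{1/2}.$$
The equation $\ps\nao\tr\chi+\tr\chi\,\nao\tr\chi=-2\chih\cdot\nao\chih$ gives $\|\nao\tr\chi\|_{2,\infty}\les\ep+\|\nao\chih\|$. Fixing $\tau$ small and absorbing, we get $\|\chih\|\les\ep^{1/2}$. By \eqref{T1}, $|\chih(0)|\les|\chih(s)|+\int_0^\tau|\alpha|$ for $s\le\tau$. Averaging in $s$ gives $\|\chih(0)\|\les\ep^{1/2}$. Finally, $\|\xi(0)\|\les\ep$ by hypothesis.
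\end{proof}

We fix this choice of $\Phi$. Proposition \ref{compare} in the Appendix now applies on $S_0$, and bounds the $Z$ norms of the data by their $B^0_{2,1}$ norms. Together with \eqref{WS} and Lemma \ref{main}(iv), this gives, at $s=0$,
\begin{equation}\label{init}
\begin{gathered}
\|\xi\|_{L^\infty}+\|\xi\|+\|(\nao\xi,\mu,\xib)\|_Z+\|\partial(v-1)\|\les\ep,\\
\|A\|+\|\eta\|+\|\nao\Phi\|\les\ep^{1/2}.
\end{gathered}
\end{equation}

\subsection{Rescaling}
For $0<T\le1$, replace $(\mathbf g,\mathring\gamma,s,L)$ by $(T^{-2}\mathbf g,T^{-2}\mathring\gamma,s/T,TL)$. The part $\{s\le T\}$ of $\HH$ becomes $[0,1]\times\Sph$, with $R=r_0/T$. The equations, $\Phi$, $\omega$ and $\eta$ are unchanged. The pointwise norms of $A,\xib,\omega,\eta$ are multiplied by $T$, and those of $\mu$ and the curvature by $T^2$. Each derivative contributes one more factor $T$.

The flux is multiplied by $T^{1/2}$. The bounds \eqref{init} persist uniformly in $T$. For the $Z$ norms this is because each old dyadic block meets boundedly many new ones. In the rescaled variables, define
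$$\NN(T)=\|A\|_X+\|\xib\|_Z+\|\mut\|_Z .$$
Until Section \ref{end} we fix $T$ and make the bootstrap assumption
\begin{equation}\tag{BA}
\NN(T)\le\Delta_0,\qquad\text{where }\ep^{1/2}\le\Delta_0\le1 .
\end{equation}
Implicit constants do not depend on $T$ or $\Delta_0$. Note that $\ep\le\Delta_0^2$, and that Lemma \ref{main} gives $\|A\|_{\infty,2}+\|A\|_Z\les\Delta_0$.

\subsection{Estimates for the frame}

\begin{proposition}\label{fr}
Under {\rm(BA)}, $\|\Phi^{\pm1}\|_M\les1$ and $\|\omega\|_Z+\|\omega\|_{\infty,2}\les\Delta_0$.
\end{proposition}

\begin{proof}
Since $\|\chi\|_{\infty,2}\les1$, the equation $\ps\Phi=-\Phi\chi$ bounds $\Phi^{\pm1}$ and $\|\ps\Phi\|_{\infty,2}$. Its derivative, $\ps\nao\Phi=-\nao\Phi\,\chi-\Phi\nao\chi$, bounds first $\|\nao\Phi\|_{2,\infty}$ and then $\|\ps\nao\Phi\|$. This proves the first claim.

At $s=0$, \eqref{eta} reads
$$d\eta=\Big(v\big(\mut+h\xi-\tfrac12(h+\xi)\tr\xib\big)+R^{-2}(v-1)\Big)d\mathring A .$$
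Here $v(0)$ and $\xi(0)$ are bounded in $M$. So $\|d\eta(0)\|_Z\les\Delta_0$, by \eqref{init}, (BA) and Lemma \ref{main}(i),(iv). Since $\eta(0)$ is divergence free, \eqref{band} and Proposition \ref{Hodge}(i) with $\Phi=I$ give
$$\|\eta(0)\|_{L^\infty}+\|\eta(0)\|_Z\les\sum_k2^k\|\eta_k(0)\|\les\|\eta(0)\|+\|d\eta(0)\|_Z\les\Delta_0 .$$
By \eqref{eta}, $\ps\eta$ has the form $\Phi^{-1}\cdot(hA+A\cdot A)$. This is $O(\Delta_0)$ both in $\|\cdot\|_{\infty,1}$ and in $Y$. Hence $\|\eta\|_{L^\infty}+\|\eta\|_Z\les\Delta_0$, and we conclude from $\omega=\eta+\star\zeta$.
\end{proof}

In particular the area forms $dA$ and $d\mathring A$ are comparable, so $\|(\alpha,\beta,\rho,\sigma,\bb)\|\les\Delta_0^2$.

\subsection{Error terms}
We write $\Err$ for any finite sum of terms $a\cdot A\cdot W$, where $\|a\|_M\les1$ and $W$ is one of $A$, $\xib$, $\omega$. By Lemma \ref{main}(iii),(iv),
$$\|\Err\|_Y\les\Delta_0^2 .$$
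By \eqref{frame}, $\nabla A=\nao A\circ\Phi+\Err$, so $\|\nabla A\|_Y\les\Delta_0$. Equations \eqref{T1}, \eqref{T2}, \eqref{C1}, \eqref{mass} and \eqref{Ddiv} become
\begin{align}
\ps A+2hA&=-(0,\alpha,\beta)+\Err,\label{At}\\
2\DD\zeta&=-\mut-\rho+i\sigma+\Err,\label{Dz}\\
2\DD\chih&=\nabla\xi+h\zeta-\beta+\Err.\label{Dc}
\end{align}

\section{Main estimates}

\subsection{Estimates for $\tr\chi$ and $\mu$}
The trace of \eqref{T1} is
$$\ps\xi+2h\xi=-\xi^2-\tfrac12|\chih|^2 .$$
Its derivative and \eqref{mueq} have the form
$$\ps\nao\xi+2h\nao\xi=A\cdot\nao A,\qquad\ps\mut+3h\mut=A\cdot(\mut+\nabla A+hA+\Err).$$
Both right hand sides are products of $A$ with a field that is $O(\Delta_0)$ in $Y$. The integrating factors are powers of $1+s/R$, which are bounded in $M$. Also $\||\zeta|^2\|_Z\les\Delta_0^2$ by Lemma \ref{main}(i), so $\|\mut(0)\|_Z\les\Delta_0^2$. Hence \eqref{init} and Lemma \ref{main}(ii) give
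\begin{equation}\label{s1}
\|\xi\|_{L^\infty}+\|\xi\|+\|\nao\xi\|_Z+\|\mut\|_Z+\|\mu\|_Z\les\Delta_0^2 .
\end{equation}

\subsection{$L^2$ estimates for $\chih$ and $\zeta$}
Apply Proposition \ref{Hodge}(i) first to \eqref{Dz} and then to \eqref{Dc}, noting that $\|h\zeta\|\le\|\partial\zeta\|$. With \eqref{s1}, we obtain $\|\partial A\|\les\Delta_0^2$. This and the integration of \eqref{At} give two bounds:
\begin{equation}\label{low}
\|A\|\les R\Delta_0^2,\qquad\|A\|\les\ep^{1/2}+\Delta_0^2 .
\end{equation}
Put $\EE=\|A\|+\Delta_0^2$. Using \eqref{At} once more, we have $\|A\|_{H^1}\les\EE$.

\subsection{Structure of the curvature}
By \eqref{At}, $\beta=-\ps\zeta-2h\zeta+\Err$. So Lemma \ref{main}(i) gives $\|\beta\|_Y\les\EE$.

For $(\rho,\sigma)$, view $\xib$ as an endomorphism and consider the $\TT$-valued 1-forms
$$\thb=\xib\,\Phi^{-1},\qquad G=\ps\thb+2\nao\zeta .$$
Since $\ps\thb=(\ps\xib+\xib\chi)\Phi^{-1}$, equation \eqref{T3} says that
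\begin{equation}\label{G}
(G\Phi)'=\rho+i\sigma+h\xi+\Err,\qquad(G\Phi)''=h\chih+\Err .
\end{equation}
The second component contains no curvature. Thus $\|G\|+\|(G\Phi)''\|_Y\les\EE$.

The covariant exterior derivative of $\xib$ on $S_s$ equals that of $\chib$, and has norm $|\dv\chib-\nabla\tr\chib|$. Its pull-back by $\Phi$ is $\mathring d\thb-\omega\wedge J\thb$. Hence \eqref{C2} and Proposition \ref{fr} give
$$\|\mathring d\thb\|\les\|\bb\|+\|h\zeta\|+\|(\zeta,\omega)\|_{\infty,2}\|\xib\|_{2,\infty}\les\EE .$$
Finally,
$$\mathring dG=\ps(\mathring d\thb)+2\mathring d\nao\zeta,\qquad|\mathring d\nao\zeta|\les R^{-2}|\zeta| .$$
Proposition \ref{Hodge}(ii) and then \eqref{G} yield
\begin{equation}\label{s3}
\|G\|_Y+\|\rho\|_Y+\|\sigma\|_Y\les\EE .
\end{equation}

\subsection{Estimates for $\nabla\chih$, $\nabla\zeta$ and $\chib$}
The right hand sides of \eqref{Dz} and \eqref{Dc} are now $O(\EE)$ in $Y$. By Proposition \ref{Hodge}(ii) and \eqref{s1}, $\|\nao A\|_Y\les\EE$, so $\|A\|_X\les\EE$. Next,
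$$\thb=\thb(0)+\int_0^s(G-2\nao\zeta),$$
so $\|\xib\|_Z\les\EE$ by \eqref{init}, \eqref{s3} and Lemma \ref{main}(ii),(iv). Also $\ps\xib=(G-2\nao\zeta)\Phi-h\xib+\Err$. Altogether, (BA) implies
\begin{equation}\label{close}
\NN(T)+\|\ps\xib\|\les\|A\|+\Delta_0^2 .
\end{equation}

\subsection{End of the proof}\label{end}
The function $\NN$ is continuous on $(0,1]$. Indeed, pull the rescaled fields back to a fixed cylinder. Each dyadic piece depends continuously on $T$. By smoothness, the tails of the dyadic sums are small, locally uniformly in $T$. For the $Y$ norm we also use $[G]\le\sum\|G_k\|$.

By Lemma \ref{main}(i), $\NN(T)\les\|(A,\nao A,\xib,\mut)\|_{H^1}$. As $T\to0$, every term on the right tends to zero by scaling, except $\|A\|$ and $\|\xib\|$. These tend to the scale invariant quantities $\|A(0)\|$ and $\|\xib(0)\|$. Hence $\limsup_{T\to0}\NN(T)\les\ep^{1/2}$.

Take $\Delta_0=C_*\ep^{1/2}$, with $C_*$ large and then $\ep$ small. Then (BA) holds for small $T$. Whenever it holds, \eqref{close} and the second bound in \eqref{low} improve it to $\NN(T)\le\Delta_0/2$. So it holds at $T=1$. There $R=r_0\les1$, and \eqref{s1}, \eqref{close} and the first bound in \eqref{low} give
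$$\|A\|_X+\|\xi\|_{L^\infty}+\|(\nabla\xi,\mu,\xib)\|_Z+\|\ps\xib\|\les\Delta_0^2\les\ep .$$

It remains to translate this into Theorem \ref{thm}. We have $\|A\|_{\infty,2}\les\ep$ by Lemma \ref{main}(ii), and $\NN_1(A)\les\ep$ because $\nabla A=\nao A\circ\Phi+\Err$. The $Z$ norm dominates $\|\cdot\|_{2,\infty}$. It also dominates $\|\cdot\|_{\BB^0}$, by Propositions \ref{fr} and \ref{compare}.

Finally, $\ps\log(rh)$ is the mean of $\xi$ over $S_s$, and $rh=1$ at $s=0$. So $1/r-h$, which depends only on $s$, is $O(\ep)$ together with its derivative. We may therefore replace $h$ by $1/r$ in all the estimates. This proves Theorem \ref{thm}.\qed

\begin{remark}
The regularity of $\HH$ beyond the bootstrap interval was used only in Lemma \ref{data}, to bound $\|\chih\|_{L^2(S_0)}$. If that norm is assumed to be $O(\ep^{1/2})$, the argument gives $\NN(T)\les\ep^{1/2}$ for every $T\le1$ up to which the hypersurface is regular.
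\end{remark}

\section{Appendix}

Here we compare the two families of Besov norms. Let $R=r_0$.

\begin{proposition}\label{compare}
Suppose that $\Phi^{\pm1}$ is bounded and $\|\nao\Phi\|_{L^2}+\|\omega\|_{L^2}\les1$ on $S_0$. Then $\|F\|_Z\les\|F\|_{B^0_{2,1}(S_0)}$ for tensors on $S_0$. If these bounds hold uniformly on all $S_s$, then $\|F\|_{\BB^0}\les\|F\|_Z$ for tensors on $\HH$.
\end{proposition}

\begin{proof}
We work on one sphere, and $\|\cdot\|$ denotes its $L^2$ norm or the operator norm on $L^2$. By \eqref{p} and the spectral theorem,
$$\|P_kF\|\les2^{-k}\|\nabla F\|,\qquad\|P_kF\|+2^{-k}\|\nabla P_kF\|\les\|F\| .$$
Let $m$ be one of $1,v,v^{-1}$. By \eqref{Bern},
$$\|\nabla(mF_j)\|\les\|\nao F_j\|+(\|\omega\|+\|\nao m\|)\|F_j\|_{L^\infty}\les2^j\|F\| .$$
Hence $\|P_kmE_j\|\les2^{j-k}$.

Now suppose that $\|F\|+2^{-k}\|\nabla F\|\le1$, with $k\ge0$. The Gagliardo--Nirenberg inequality for the scalar $|F|$ gives $\|F\|_{L^4}\les2^{k/2}$. Since
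$$|\partial(mF)|\les|\nabla F|+(1+|\omega|+|\nao m|)|F|,$$
the field $\partial(mF)$ is the sum of a term $O(2^k)$ in $L^2$ and a term $O(2^{k/2})$ in $L^{4/3}$. By interpolation in \eqref{Bern}, $E_j$ maps $L^{4/3}$ to $L^2$ with norm $O(2^{j/2})$. So \eqref{band} gives
\begin{equation}\label{hi}
\|E_j(mF)\|\les2^{(k-j)/2}\qquad(j\ge k).
\end{equation}
In particular $\|E_jmP_k\|\les2^{(k-j)/2}$ for $j\ge k$.

The operators $E_j$ and $P_k$ are self-adjoint for $d\mathring A$ and $v\,d\mathring A$ respectively. Thus $P_kE_j$ is adjoint to $E_jvP_k$, and $E_jP_k$ is adjoint to $P_kv^{-1}E_j$. We conclude that
$$\|P_kE_j\|+\|E_jP_k\|\les2^{-|j-k|/2}\qquad(j,k\ge0).$$

Since $F_j=\sum_{|i-j|\le1}E_iF_j$, we get
$$\sup_s\|P_kF\|\les\sum_j2^{-|j-k|/2}\|F_j\|_{2,\infty},$$
which proves the second claim. For the first, \eqref{p} gives $F=\sum_{k\ge0}P_k(P_kF)+F^\flat$, with $\|F^\flat\|+\|\nabla F^\flat\|\les\|F\|$. The sum is estimated by the bound for $E_jP_k$, and $F^\flat$ by \eqref{hi} with $k=0$.
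\end{proof}

\end{document}
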